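\documentclass[10pt, a4paper, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Cylindrical cascades over typical toral translations]{Ergodicity of cylindrical cascades over typical toral translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the infinite measure-preserving maps
\[
T_f:\T^d\times G\to\T^d\times G,\qquad (x,t)\mapsto(x+\alpha,\,t+f(x)),
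\]
where $f$ is a measurable function of zero mean with finitely many values in $\R^r$, and $G$ is the closed group generated by these values. If $r=1$, then for every such $f$ the map $T_f$ is ergodic for almost every $\alpha$. This applies to the centered indicator of an arbitrary measurable set. The same holds for every $r$ if the level sets of $f$ are polyhedral, and for $r(d-1)<2d$ if they have finite perimeter. For a ball, we extend Oren's ergodicity criterion to all translations of Roth type. The proofs build on a counting argument of Argentieri, Berk and Trujillo \cite{ABT}.
\end{abstract}

\section{Introduction}

Counting the visits of an orbit of a toral translation to a fixed set, and subtracting the expected number, produces a deterministic walk on the line. The orbit and the walk together form a system with an infinite invariant measure, called a \emph{cylindrical cascade}. When the cascade is ergodic, the error term in Weyl's equidistribution theorem is itself equidistributed. For an interval on the circle, the ergodic cascades were classified in 1983. In higher dimension, ergodicity for almost every translation was, to our knowledge, open already for a given disc or triangle in $\T^2$. We prove it for every measurable set in every dimension.

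Let $\mu$ be the Haar probability measure on $\T^d=\R^d/\Z^d$. We call a Borel function on $\T^d$ \emph{simple} if it has finitely many values and takes each of them on a set of positive measure. For a simple function $f:\T^d\to\R^r$, let $G=G_f$ be the closed subgroup of $\R^r$ generated by its values. Given $\alpha\in\T^d$, the associated cascade is
\begin{equation}\label{eq:cascade}
T_f:\T^d\times G\to\T^d\times G,\qquad T_f(x,t)=(x+\alpha,\,t+f(x)).
\end{equation}
Ergodicity always refers to the product of $\mu$ and the Haar measure of $G$. For $n\ge0$ we have $T_f^n(x,t)=(x+n\alpha,t+S_nf(x))$, where
\[
S_nf(x)=\sum_{k=0}^{n-1}f(x+k\alpha).
\]
The basic example is $f=\chi_\Omega-\mu(\Omega)$ with $0<\mu(\Omega)<1$. Here $G=\R$ if $\mu(\Omega)$ is irrational, and $G=\frac1b\Z$ if $\mu(\Omega)$ is a reduced fraction with denominator $b$.

\subsection{Statement of the main results}

Polyhedral sets and sets of finite perimeter are defined in Section \ref{sc:sets}. The latter include all convex bodies and all Lipschitz domains.

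\begin{theorem}\label{thm:main}
Let $d,r\ge1$ and let $f:\T^d\to\R^r$ be a simple function of zero mean. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $r=1$;
\item the level sets of $f$ are polyhedral;
\item the level sets of $f$ have finite perimeter, and $r(d-1)<2d$.
\end{enumerate}
Then $T_f$ is ergodic for a.e. $\alpha\in\T^d$.
\end{theorem}

\begin{remark}
The exceptional set has to depend on $f$. Every ergodic translation admits polytopes of bounded remainder \cite{GL}, and their cascades are not ergodic. We make no claim in the borderline case $r(d-1)=2d$ of (c).
\end{remark}

On the circle, after work of Conze and Keane \cite{CK} and of Schmidt \cite{Sch78}, Oren \cite{Or} treated $f=\chi_{[0,\beta)}-\beta$ over every irrational rotation. He showed that $T_f$ is ergodic exactly when $\beta$ is rational or $1,\alpha,\beta$ are rationally independent. Vector-valued step functions were studied by Conze and Pi\k{e}kniewska \cite{CP}. These results rest on the Denjoy--Koksma inequality, which bounds $S_nf$ along the denominators of $\alpha$. Since that inequality requires bounded variation, case (a) of Theorem \ref{thm:main} appears to be new even for $d=1$.

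For $d\ge2$ there is no such inequality \cite{Yo}. For an analytic strictly convex body, the sums $S_nf$ typically have size $n^{(d-1)/(2d)}$, by a theorem of Dolgopyat and Fayad \cite{DF14}. Recurrence is better understood than ergodicity. It follows from Atkinson's theorem \cite{At} when $r=1$, and Chevallier and Conze \cite{CC09} proved it for any number of polytopes and a.e. $\alpha$. Ergodicity is among the problems discussed in the survey \cite[Section 7]{DF15}. The closest result we know is due to Chevallier and Conze \cite{CC25}. They prove ergodicity for classes of cocycles on $\T^2$ whose discontinuities are parallel to the axes, under conditions of bad approximability on $\alpha$. For the triangle $\{x_1<x_2\}$ they obtain ergodicity of compact extensions.

For balls we can also name the translations. Write $\|\cdot\|$ for the distance to the integer lattice. A vector $\alpha$ is of \emph{Roth type} if
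\begin{equation}\label{eq:roth}
\inf_{m\in\Z^d\setminus\{0\}}|m|^{d+\epsilon}\,\|m\cdot\alpha\|>0\qquad\text{for every }\epsilon>0.
\end{equation}
Almost every vector is of Roth type. So is every badly approximable vector and, by W. M. Schmidt's theorem \cite{WS}, every algebraic vector with $1,\alpha_1,\dots,\alpha_d$ rationally independent.

\begin{theorem}\label{thm:ball}
Let $d\ge2$, let $\Omega\subset\T^d$ be a Euclidean ball of radius less than $\frac12$, and let $f=\chi_\Omega-\mu(\Omega)$. If $\alpha$ is of Roth type, then $T_f$ is ergodic if and only if $\mu(\Omega)$ is rational or $1,\alpha_1,\dots,\alpha_d,\mu(\Omega)$ are rationally independent.
\end{theorem}

For example, a disc of radius $\frac14$ and $\alpha=(\sqrt2,\sqrt3)$ give an ergodic map of $\T^2\times\R$.

We take two ideas from the study of skew products over interval exchanges. The first is to follow two close orbits that are separated by exactly one discontinuity of the cocycle. It is used by Chaika and Robertson \cite{CR}, who trace it back to Ratner. The second, and for us the decisive one, is due to Argentieri, Berk and Trujillo \cite[Section 4]{ABT}. They thin out the visits to a given set, scale by scale, until any two remaining times are in a favorable position. The remaining times still outnumber the values available to the Birkhoff sums, so two of them have almost the same sum.

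In \cite{ABT}, favorable positions come from balanced Rokhlin towers of intervals. We have no such towers, and our sets may have no regularity at all. The new ingredient is a substitute for them: a bounded, ordered list of small displacements of the base point, one of which changes exactly one term of the Birkhoff sum. It leads to the following counterpart of \cite[Theorem 1.2]{ABT}. For an integrable $g:\T^d\to\R$, define the \emph{deviation exponent}
\[
\theta_\alpha(g)=\inf\Big\{\theta\ge0 \;\Big|\; \sup_{n\ge1}n^{-\theta}\|S_ng\|_{L^1}<\infty\Big\}.
\]

\begin{theorem}\label{thm:returns}
Let $\varphi$ be a non-constant simple function on $\T^d$, with values in any set. The following holds for a.e. $\alpha$. If $d\ge2$ and $\varphi$ is the indicator of a ball of radius less than $\frac12$, it holds for every $\alpha$ of Roth type.

Let $g=(g_1,\dots,g_r)$ be an integrable Borel function with $\sum_i\theta_\alpha(g_i)<1$, let $E\subset\T^d$ be a Borel set of positive measure, and let $\epsilon>0$. Then there are $y,h\in\T^d$ and $n\ge1$ such that:
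\begin{enumerate}[\rm(1)]
\item the points $y$, $y+n\alpha$, $y+h$ and $y+h+n\alpha$ belong to $E$;
\item $|S_ng(y)|<\epsilon$;
\item $\varphi(y+h+k\alpha)\ne\varphi(y+k\alpha)$ for exactly one $k\in\{0,\dots,n-1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumptions (a)--(c) serve only to ensure that $\sum_i\theta_\alpha(f_i)<1$. By Lemma \ref{lem:deviation}, Theorem \ref{thm:main} therefore also covers mixed families, such as the centered indicators of one arbitrary Borel set, one convex body and any number of polytopes.
\end{remark}

Theorem \ref{thm:main} has the following consequence for the joint discrepancy of several sets.

\begin{theorem}\label{thm:sets}
Let $\Omega_1,\dots,\Omega_r\subset\T^d$ be Borel sets such that $1,\chi_{\Omega_1},\dots,\chi_{\Omega_r}$ are linearly independent in $L^1$, and let $f=(\chi_{\Omega_i}-\mu(\Omega_i))_{i\le r}$. Assume that $r=1$, or that the sets are polyhedral, or that they have finite perimeter and $r(d-1)<2d$.

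If $1,\mu(\Omega_1),\dots,\mu(\Omega_r)$ are rationally independent, then for a.e. $\alpha$ the cascade is ergodic on $\T^d\times\R^r$, and for a.e. $x$
\[
\lim_{N\to\infty}\frac{\sum_{n<N}\phi(S_nf(x))}{\sum_{n<N}\psi(S_nf(x))}=\frac{\int\phi}{\int\psi}
\qquad\text{for all }\phi,\psi\in C_c(\R^r)\text{ with }\psi\ge0,\ \psi\ne0.
\]
If they are rationally dependent, the cascade is not ergodic on $\T^d\times\R^r$ for any $\alpha$.
\end{theorem}

\begin{proof}
After a change on a null set, $f$ is simple. We have $G\ne\R^r$ exactly when $\xi\cdot f$ is integer-valued for some $\xi\ne0$, and then $e^{2\pi i\xi\cdot t}$ is a non-constant invariant function. The differences of values of $f$ are integer vectors and span $\R^r$. Hence any such $\xi$ lies in $\Q^r$, and $\sum_i\xi_i\mu(\Omega_i)\in\Q$. Conversely, an integer relation among $1$ and the volumes provides such a $\xi$. Together with Theorem \ref{thm:main}, this proves the assertions on ergodicity.

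An invertible ergodic map of a non-atomic space is conservative, so Hopf's ratio ergodic theorem applies \cite{Aa}. For a.e. $(x,t)$ it gives the limit with $t+S_nf(x)$ in place of $S_nf(x)$, first for a countable family of test functions and then, by approximation, for all of them. Translating the test functions removes $t$.
\end{proof}

\subsection{Scheme of the proof of Theorem \ref{thm:main}}

Suppose that some differences of values of $f$ are not periods of the invariant functions. Then there is a set $E$ of positive measure such that, modulo periods, the Birkhoff sums between visits to $E$ stay away from these differences.

We apply Theorem \ref{thm:returns} to the reduction $\varphi$ of $f$ modulo periods. It gives two orbit segments that start and end in $E$. The sum along the first is almost zero. Modulo periods, the sum along the second differs from it in a single term, and so it is almost a forbidden difference. Thus all differences are periods. The invariant functions then descend to a translation of a compact group, which is ergodic for a.e. $\alpha$.

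\subsection{Outline of the article}

Section \ref{sc:notations} fixes the terminology and introduces the lists of displacements. Section \ref{sc:main} derives Theorems \ref{thm:main} and \ref{thm:ball} from Theorem \ref{thm:returns}, which is proved in Section \ref{sc:returns}. Two analytic estimates are postponed to Appendix \ref{app}.

\section{Notations}\label{sc:notations}

\subsection{Sets and deviations}\label{sc:sets}

A subset of $\T^d$ is \emph{polyhedral} if, up to a null set, it is the projection of a finite disjoint union of convex polytopes contained in $[0,1]^d$. A set $\Omega$ has \emph{finite perimeter} if $\mu(\Omega\triangle(\Omega+h))\le C|h|$ for some $C$ and all $h\in\R^d$. Both classes are closed under complements and finite intersections.

The next lemma collects bounds of a classical kind (compare \cite{CC09,DF14}). We prove it in the appendix, in the generality needed here.

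\begin{lemma}\label{lem:deviation}
Let $\Omega\subset\T^d$ be a Borel set and let $g=\chi_\Omega-\mu(\Omega)$.
\begin{enumerate}[\rm(i)]
\item For a.e. $\alpha$ we have $\theta_\alpha(g)\le\frac12$.
\item If $\Omega$ is polyhedral, then $\theta_\alpha(g)=0$ for a.e. $\alpha$.
\item If $\Omega$ has finite perimeter, then $\theta_\alpha(g)\le\frac{d-1}{2d}$ for a.e. $\alpha$, and $\theta_\alpha(g)<1$ for every $\alpha$ of Roth type.
\end{enumerate}
\end{lemma}

\subsection{Invariant functions and periods}\label{sc:periods}

Fix $\alpha$ and $f$. A bounded Borel function $F:\T^d\times G\to\R$ is a \emph{Lipschitz invariant} if $F(x,\cdot)$ is $1$-Lipschitz for every $x$ and, for a.e. $x$,
\begin{equation}\label{eq:inv}
F(x+\alpha,\,t+f(x))=F(x,t)\qquad\text{for all }t\in G.
\end{equation}
Convolving a bounded $T_f$-invariant function in the variable $t$ with a compactly supported Lipschitz function gives a multiple of a Lipschitz invariant. Using an approximate identity, we see that $T_f$ is ergodic as soon as all Lipschitz invariants are a.e. constant.

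We call $v\in G$ a \emph{period} if every Lipschitz invariant $F$ satisfies $F(x,\cdot+v)=F(x,\cdot)$ for a.e. $x$. The periods form a group $P$. It is the group of finite essential values of \cite{Sch77}, although we shall not need this fact.

\subsection{Nudging the base point}\label{sc:nudging}

Let $\varphi$ be a simple function. For $h\in\R^d$, put
\[
D(h)=\{y\in\T^d \mid \varphi(y+h)\ne\varphi(y)\}.
\]
To an ordered list $\bh=(h_1,\dots,h_M)$ of vectors we attach the sets
\[
V_i=D(h_i)\setminus\bigcup_{l<i}D(h_l),\qquad U=\bigcup_{i\le M}D(h_i)=\bigsqcup_{i\le M}V_i.
\]
Thus $V_i$ consists of the points at which $h_i$ is the first displacement in the list to change $\varphi$.

Let $K\ge2$ divide $n$, and split $\{0,\dots,n-1\}$ into $K$ \emph{blocks} of $n/K$ consecutive integers. Given $\alpha$, we say that $y\in\T^d$ is \emph{$(\bh,n,K)$-regular} if:
\begin{itemize}
\item[(R1)] for each $i$, at most one $k\in\{0,\dots,n-1\}$ satisfies $y+k\alpha\in V_i$;
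\item[(R2)] each block contains some $k$ with $y+k\alpha\in U$.
\end{itemize}

\begin{lemma}\label{lem:single}
Let $y$ be $(\bh,n,K)$-regular, and let $W\subset\{0,\dots,n-1\}$ contain a block. Then there is $i$ such that $y+k\alpha\in D(h_i)$ for exactly one $k\in W$.
\end{lemma}

\begin{proof}
By (R2), there is a least $i$ such that $y+k\alpha\in D(h_i)$ for some $k\in W$. By minimality, every such point $y+k\alpha$ lies in $V_i$. By (R1), there is only one such $k$.
\end{proof}

\begin{definition}\label{def:adm}
A vector $\alpha$ is \emph{admissible} for $\varphi$ if translation by $\alpha$ is ergodic and the following holds for every integer $K\ge2$ and every $\tau>0$. There are $M\ge1$ and lists $\bh_j=(h_{j,1},\dots,h_{j,M})$, $j\ge1$, such that
\begin{equation}\label{eq:adm}
\lim_{j\to\infty}\max_{i\le M}|h_{j,i}|=0,\qquad \liminf_{J\to\infty}\frac1J\sum_{j=1}^J\mu(B_j)<\tau,
\end{equation}
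where $B_j$ is the set of points that are not $(\bh_j,K^j,K)$-regular.
\end{definition}

It is essential that $M$ does not depend on $j$. This will allow us to use the continuity of translations in $L^1$ instead of a density theorem.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ball}}\label{sc:main}

In this section we take Theorem \ref{thm:returns} for granted. Let $A$ be the finite set of values of $f$.

\subsection*{Step 1 - Choose the translation}

Each partition of $A$ into at least two classes defines a non-constant simple function, which sends $x$ to the class of $f(x)$. We fix $\alpha$ such that:
\begin{itemize}
\item translation by $\alpha$ is ergodic;
\item the conclusion of Theorem \ref{thm:returns} holds for each of these finitely many functions;
\item $\sum_i\theta_\alpha(f_i)<1$.
\end{itemize}
Since $f$ has zero mean, each $f_i$ is a linear combination of the centered indicators of the level sets of $f$. By Lemma \ref{lem:deviation} and Theorem \ref{thm:returns}, a.e. $\alpha$ meets these requirements in the setting of Theorem \ref{thm:main}. In the setting of Theorem \ref{thm:ball}, every $\alpha$ of Roth type meets them.

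We claim that $A-A\subset P$. Assume instead that
\[
\mathcal D=(A-A)\setminus P
\]
is non-empty, and let $H\subset P$ be the countable group generated by $(A-A)\cap P$.

\subsection*{Step 2 - Find a set whose returns avoid $\mathcal D+H$}

For each $v\in\mathcal D$, choose a Lipschitz invariant $F_v$ such that $F_v(x,\cdot)$ fails to be $v$-periodic for a set of $x$ of positive measure. By \eqref{eq:inv} this set is invariant modulo null sets, so it has full measure. Hence there is a Borel set $X$ of full measure, invariant under translation by $\alpha$, such that for all $x\in X$ and $v\in\mathcal D$:
\begin{itemize}
\item $F_v$ satisfies \eqref{eq:inv} at $x$;
\item $F_v(x,\cdot)$ is $H$-periodic but not $v$-periodic.
\end{itemize}

Fix a countable dense subset of $G$. For each $x\in X$ we can find points $t_v$ in this subset and rational numbers $\epsilon>0$, $\beta_v$, $\beta_v'$ such that, for all $v\in\mathcal D$,
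\begin{equation}\label{eq:levels}
|F_v(x,t_v)-\beta_v|<\epsilon,\qquad |F_v(x,t_v+v)-\beta'_v|<\epsilon,\qquad |\beta_v-\beta'_v|>3\epsilon.
\end{equation}
There are only countably many choices, so one of them works for all $x$ in a Borel set $E\subset X$ of positive measure. We show that, for $n\ge1$,
\begin{equation}\label{eq:avoid}
x,\ x+n\alpha\in E\quad\Longrightarrow\quad \operatorname{dist}(S_nf(x),\,\mathcal D+H)\ge\epsilon.
\end{equation}
Otherwise $S_nf(x)=v+p+s$ with $v\in\mathcal D$, $p\in H$ and $s\in G$, $|s|<\epsilon$. Then
\[
F_v(x,t_v)=F_v(x+n\alpha,\,t_v+v+s).
\]
The left side is within $\epsilon$ of $\beta_v$. By the Lipschitz property, the right side is within $2\epsilon$ of $\beta_v'$. This contradicts \eqref{eq:levels}.

\subsection*{Step 3 - Produce a forbidden return}

Partition $A$ into classes modulo $P$, and let $\varphi(x)$ be the class of $f(x)$. This function is non-constant because $\mathcal D\ne\emptyset$. Apply Theorem \ref{thm:returns} with $g=f$ and with $E,\epsilon$ from Step 2, and let $y,h,n$ be the result. In the sum
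\[
S_nf(y+h)-S_nf(y)=\sum_{k=0}^{n-1}\big(f(y+h+k\alpha)-f(y+k\alpha)\big),
\]
exactly one term belongs to $\mathcal D$ and all the others belong to $H$. Since $|S_nf(y)|<\epsilon$, we get
\[
\operatorname{dist}(S_nf(y+h),\,\mathcal D+H)<\epsilon.
\]
But $y+h$ and $y+h+n\alpha$ lie in $E$, which contradicts \eqref{eq:avoid}. Therefore $A-A\subset P$.

\subsection*{Step 4 - Pass to a compact quotient}

Let $\Gamma$ be the closed group generated by $A-A$, let $Z$ be the linear span of $A-A$, and fix $u_0\in A$. Since $f$ has zero mean,
\[
u_0=\sum_{u\in A}\mu(f^{-1}(u))\,(u_0-u)\in Z.
\]
Thus $G\subset Z$. As $\Gamma$ contains a lattice of $Z$, the group $Y=G/\Gamma$ is compact. It is topologically generated by the class $\bar u_0$ of $u_0$, and $T_f$ projects to the translation of $\T^d\times Y$ by $(\alpha,\bar u_0)$.

Let $F$ be a Lipschitz invariant. By Step 3 and continuity, $F(x,\cdot)$ is $\Gamma$-periodic for a.e. $x$, so $F$ descends to an invariant function of this translation. Conversely, invariant functions of the translation lift to $\T^d\times G$. Hence $T_f$ is ergodic if and only if the translation is ergodic, that is, if and only if
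\begin{equation}\label{eq:resonance}
e^{2\pi i\,m\cdot\alpha}\,\gamma(\bar u_0)\ne1\qquad\text{for all }(m,\gamma)\in\Z^d\times\widehat Y\text{ other than }(0,1).
\end{equation}

For $m=0$, this holds because $\bar u_0$ generates $Y$. Each of the countably many pairs with $m\ne0$ excludes a null set of $\alpha$. This proves Theorem \ref{thm:main}.

For a ball we have $\Gamma=\Z$ and $\bar u_0=-\mu(\Omega)$ modulo $1$. If $\mu(\Omega)$ is rational, then $Y$ is finite, and \eqref{eq:resonance} holds because $1,\alpha_1,\dots,\alpha_d$ are rationally independent. Otherwise $Y=\T$, and \eqref{eq:resonance} says that $1,\alpha_1,\dots,\alpha_d,\mu(\Omega)$ are rationally independent. This proves Theorem \ref{thm:ball}. \qed

\section{Proof of Theorem \ref{thm:returns}}\label{sc:returns}

We first show that the vectors in the statement are admissible. We then show that admissibility gives the required returns.

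\begin{proposition}\label{prop:typical}
If $\varphi$ is a non-constant simple function, then a.e. $\alpha$ is admissible for $\varphi$.
\end{proposition}

\begin{proof}
Summing over the values $u$ of $\varphi$, we have
\[
\chi_{D(h)}=\frac12\sum_u\big|\chi_{\varphi^{-1}(u)}(\cdot+h)-\chi_{\varphi^{-1}(u)}\big|.
\]
So $h\mapsto\chi_{D(h)}$ is continuous in $L^1$. The average of $\mu(D(h))$ over $h\in[0,1]^d$ is $1-\sum_u\mu(\varphi^{-1}(u))^2>0$. We may therefore fix $h_*$ with $c=\mu(D(h_*))>0$. The inclusion $D(h+h')\subset D(h)\cup(D(h')-h)$ gives
\begin{equation}\label{eq:subadd}
\mu(D(h_*/m))\ge c/m\qquad\text{for all integers }m\ge1.
\end{equation}

Fix $K$, $\tau$ and $\eta>0$. Put $\Lambda=2K^2/\eta$ and choose an integer $M\ge\Lambda^2/\eta$. Let $n=K^j$. For the finitely many $j$ with $cn<\Lambda$, take any list $\bh_j$. For the other $j$, put
\[
m=\lfloor cn/\Lambda\rfloor,\qquad p=\frac{\Lambda}{Mn}.
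\]
We construct a list $\bh_j=(h_1,\dots,h_M)$ on the segment $[0,h_*/m]$ such that
\begin{equation}\label{eq:equal}
\mu(V_i)=p\qquad\text{for all }i\le M.
\end{equation}
Suppose that $h_1,\dots,h_{i-1}$ have been chosen. The function
\[
s\longmapsto\mu\Big(D(sh_*/m)\cup\bigcup_{l<i}D(h_l)\Big)
\]
is continuous on $[0,1]$. It equals $(i-1)p$ at $s=0$. By \eqref{eq:subadd}, it is at least $\Lambda/n=Mp$ at $s=1$. So it equals $ip$ at some $s$, and we set $h_i=sh_*/m$. This gives \eqref{eq:equal}. These lists do not depend on $\alpha$, and their entries tend to $0$ as $j\to\infty$.

Now let $(y,\alpha)$ be uniformly distributed in $\T^d\times\T^d$. For $k\ne l$, the homomorphism $(y,\alpha)\mapsto(y+k\alpha,y+l\alpha)$ is onto. Hence the points $y+k\alpha$ are uniformly distributed and pairwise independent. The probability that (R1) fails is at most
\[
M\binom n2p^2\le\frac{\Lambda^2}{2M}\le\frac\eta2.
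\]
The number of visits to $U$ during a given block has mean $\Lambda/K$ and variance at most $\Lambda/K$. By Chebyshev's inequality, (R2) fails with probability at most $K\cdot K/\Lambda=\eta/2$.

Thus $\int\mu(B_j)\,d\alpha\le\eta$ for all large $j$. By Fatou's lemma and Markov's inequality, these lists satisfy \eqref{eq:adm} for all $\alpha$ outside a set of measure at most $\eta/\tau$. Since $\eta$ is arbitrary, for a.e. $\alpha$ some choice of lists satisfies \eqref{eq:adm}. It remains to intersect over all $K$ and all rational $\tau>0$.
\end{proof}

For a ball of radius $R<\frac12$, which we center at $0$, exact pairwise independence can be replaced by an asymptotic version that holds for a fixed $\alpha$. For small $w>0$, consider the shell
\[
A_w=\big\{y \;\big|\; \big||y|-R\big|\le w\big\}\subset\T^d.
\]
The ratio $\mu(A_w)/w$ tends to a positive limit as $w\to0$. The following lemma is proved in the appendix.

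\begin{lemma}\label{lem:shell}
Let $d\ge2$, let $\alpha$ be of Roth type, and fix $\lambda>0$. Then, with $w=\lambda/n$ and as $n\to\infty$,
\[
\sum_{\substack{0\le k,l<n\\ k\ne l}}\mu\big((A_w-k\alpha)\cap(A_w-l\alpha)\big)\le(1+o(1))\,n^2\mu(A_w)^2.
\]
\end{lemma}

\begin{proposition}\label{prop:roth}
If $d\ge2$ and $\varphi$ is the indicator of a ball of radius $R<\frac12$, then every $\alpha$ of Roth type is admissible for $\varphi$.
\end{proposition}

\begin{proof}
Below, $C$ denotes constants that depend only on $d$ and $R$. Fix $K$, a number $\Lambda>0$ and an integer $m\ge1$. Put $n=K^j$ and $t=\Lambda/n$. Starting at $h_0=0$, follow the path
\[
0\to te_1\to-te_1\to0\to te_2\to\dots\to-te_d\to0
\]
in steps of length $t/m$. This defines a list $\bh_j=(h_1,\dots,h_M)$ with $M=4dm$.

If $y\in V_i$, then $\varphi(y+h_i)\ne\varphi(y)=\varphi(y+h_{i-1})$. Hence $V_i\subset A_{t/m}-h_i$. By Lemma \ref{lem:shell}, for large $j$ the set on which (R1) fails has measure at most
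\[
Mn^2\mu(A_{t/m})^2\le C\Lambda^2/m.
\]

Let $w=t/(2\sqrt d)$ and $y\in A_w$. Choose $l$ with $|y_l|\ge|y|/\sqrt d$. Since $|y\pm te_l|=|y|\pm ty_l/|y|+O(t^2)$, for large $j$ the points $y\pm te_l$ lie on opposite sides of the sphere. Thus $A_w\subset U$.

The number of visits to $A_w$ during a given block has mean $\kappa=(n/K)\mu(A_w)$, which converges to a limit at least $\Lambda/(CK)$. By Lemma \ref{lem:shell}, applied with $n/K$ in place of $n$, its variance is at most $\kappa+o(1)$. By Chebyshev's inequality, (R2) fails on a set of measure at most $CK^2/\Lambda+o(1)$. Altogether,
\[
\limsup_{j\to\infty}\mu(B_j)\le CK^2/\Lambda+C\Lambda^2/m.
\]
This is less than any given $\tau>0$ if we choose first $\Lambda$ and then $m$ large.
\end{proof}

The last proposition is our form of the counting argument of \cite{ABT}. The separation of even and odd blocks comes from there. Our favorable configurations depend on the orbit and fail at some scales, so we record the failures in a label attached to each time.

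\begin{proposition}\label{prop:counting}
If $\alpha$ is admissible for $\varphi$, then the conclusion of Theorem \ref{thm:returns} holds for $\alpha$.
\end{proposition}

\begin{proof}
Let $g$, $E$ and $\epsilon$ be given. Choose $\theta_i>\theta_\alpha(g_i)$ and an integer $\nu\ge1$ such that
\begin{equation}\label{eq:exponents}
\Theta+\frac3\nu<1,\qquad\text{where }\Theta=\sum_{i=1}^r\theta_i.
\end{equation}
Let $M$, $\bh_j$ and $B_j$ be given by Definition \ref{def:adm} for $K=4^\nu$ and $\tau=1/\nu$.

For $J\ge1$ put $N=K^J$, and let $\Prob$ be the uniform probability measure on $\T^d\times\{0,\dots,N-1\}$. The set $\mathcal E=\{(x,k)\mid x+k\alpha\in E\}$ has probability $\mu(E)$. Expand $k$ in base $K$, and write
\[
k=\sum_{j=1}^Jk_jK^{j-1},\qquad k^{(j)}=K^j\lfloor k/K^j\rfloor.
\]
We say that the level $j\le J$ is \emph{good} for $(x,k)$ if
\[
x+k^{(j)}\alpha\notin B_j\qquad\text{and}\qquad x+k\alpha+h_{j,i}\in E\quad\text{for all }i\le M.
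\]
Otherwise it is \emph{bad}. Let $\beta(x,k)$ be the number of bad levels.

\medskip
\noindent\emph{Few levels are bad.} Under $\Prob$, the point $x+k^{(j)}\alpha$ is uniform in $\T^d$, the integer $k-k^{(j)}$ is uniform in $\{0,\dots,K^j-1\}$, and the two are independent. Therefore
\[
\Prob(\mathcal E\cap\{j\text{ is bad}\})\le\int_{B_j}K^{-j}S_{K^j}\chi_E\,d\mu+\sum_{i=1}^M\mu\big(E\setminus(E-h_{j,i})\big)\le\mu(E)\mu(B_j)+\delta_j,
\]
where
\[
\delta_j=\big\|K^{-j}S_{K^j}\chi_E-\mu(E)\big\|_{L^1}+\sum_{i=1}^M\mu\big(E\setminus(E-h_{j,i})\big).
\]
The numbers $\delta_j$ do not depend on $J$. They tend to $0$, by the mean ergodic theorem and the continuity of translations in $L^1$. Summing over $j$ and using \eqref{eq:adm}, we find infinitely many $J$ with $\int_{\mathcal E}\beta\,d\Prob\le\mu(E)J/\nu$. For these $J$, Markov's inequality gives
\begin{equation}\label{eq:fewbad}
\Prob\big(\mathcal E\cap\{\beta\le2J/\nu\}\big)\ge\mu(E)/2.
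\end{equation}

\medskip
\noindent\emph{The sums lie in a small box.} There is $C>0$, independent of $J$, such that $\|S_kg_i\|_{L^1}\le CN^{\theta_i}$ for all $k<N$ and all $i$. Put $C_1=4rC/\mu(E)$ and
\[
\mathcal Q=\prod_{i=1}^r\big[-C_1N^{\theta_i},\,C_1N^{\theta_i}\big].
\]
By Markov's inequality, $\Prob(S_kg(x)\notin\mathcal Q)\le\mu(E)/4$. Together with \eqref{eq:fewbad}, this yields a point $x$ for which the set
\[
L=\{0\le k<N \mid x+k\alpha\in E,\ \ \beta(x,k)\le2J/\nu,\ \ S_kg(x)\in\mathcal Q\}
\]
has at least $\mu(E)N/4$ elements. The box $\mathcal Q$ can be partitioned into at most $C_2N^\Theta$ cells of diameter less than $\epsilon$, with $C_2$ independent of $J$.

\medskip
\noindent\emph{Two times share a label and a cell.} The \emph{label} of $k\in L$ records:
\begin{itemize}
\item the set of levels that are bad for $(x,k)$;
\item the digit $k_j$ at each bad level $j$;
\item the parity of $k_j$ at each good level $j$.
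\end{itemize}
The number of labels is at most $2^J\cdot K^{2J/\nu}\cdot2^J=N^{3/\nu}$. By \eqref{eq:exponents}, we have $\#L>C_2N^{\Theta+3/\nu}$ when $J$ is large. Hence there are $a<b$ in $L$ with the same label and with
\begin{equation}\label{eq:close}
|S_bg(x)-S_ag(x)|<\epsilon.
\end{equation}

Let $j$ be the largest index with $a_j\ne b_j$. Then $a^{(j)}=b^{(j)}$ and $a_j<b_j$. Since the labels agree, the level $j$ is good for both times, and $a_j,b_j$ have the same parity. So $b_j\ge a_j+2$.

The point $x+a^{(j)}\alpha$ is thus $(\bh_j,K^j,K)$-regular, and the set
\[
W=\{a-a^{(j)},\dots,b-a^{(j)}-1\}
\]
contains a block. Lemma \ref{lem:single} gives $h=h_{j,i}$ such that $x+k\alpha\in D(h)$ for exactly one $k$ with $a\le k<b$.

Put $y=x+a\alpha$ and $n=b-a$. We have just proved (3), and (2) is \eqref{eq:close}. Finally, (1) holds because $a,b\in L$ and the level $j$ is good for both.
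\end{proof}

Propositions \ref{prop:typical}, \ref{prop:roth} and \ref{prop:counting} together prove Theorem \ref{thm:returns}.

\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:deviation}]
For $0<\theta<1$ we have
\[
\Big|\sum_{k<n}e^{2\pi ikt}\Big|\le\min\{n,\|t\|^{-1}\}\le n^\theta\|t\|^{\theta-1}.
\]
By Parseval's identity, $\theta_\alpha(g)\le\theta$ whenever the sum
\[
\Sigma_\theta(\alpha)=\sum_{m\ne0}|\hat g(m)|^2\,\|m\cdot\alpha\|^{-2(1-\theta)}
\]
is finite. Note that for $s<1$ the integral $\int\|m\cdot\alpha\|^{-s}\,d\alpha$ is finite and does not depend on $m\ne0$.

(i) If $\theta>\frac12$, then $\Sigma_\theta$ is integrable, hence finite a.e.

(ii) We first show that $\hat g\in\ell^p(\Z^d)$ for all $p>1$. It suffices to treat the Fourier transform of a convex polytope $\Pi\subset\R^d$. Take $\psi\in C_c^\infty(\R^d)$ equal to $1$ on $\Pi$. Then $\chi_\Pi$ is the product of $\psi$ with finitely many indicators of half-spaces. By the M. Riesz theorem, these indicators are Fourier multipliers on $L^p(\R^d)$, so $\hat\chi_\Pi\in L^p(\R^d)$. Since $\hat\chi_\Pi=\hat\chi_\Pi*\hat\psi$, H\"older's inequality gives
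\[
\sum_m|\hat\chi_\Pi(m)|^p\le\|\hat\psi\|_{L^1}^{p-1}\,\|\hat\chi_\Pi\|_{L^p}^p\,\sup_\xi\sum_m|\hat\psi(m-\xi)|<\infty.
\]
Given $0<\theta<1$, choose $1<p\le2$ with $p(1-\theta)<1$. Then
\[
\Sigma_\theta(\alpha)^{p/2}\le\sum_{m\ne0}|\hat g(m)|^p\,\|m\cdot\alpha\|^{-p(1-\theta)},
\]
and the right side is integrable.

(iii) We have
\[
\sum_m|\hat g(m)|^2\,|e^{2\pi i\,m\cdot h}-1|^2=\mu(\Omega\triangle(\Omega+h))\le C|h|.
\]
If $|m|_\infty\ge Q$, the average of $|e^{2\pi i\,m\cdot h}-1|^2$ over $h\in[-1/Q,1/Q]^d$ is at least $1$. Hence $\sum_{|m|_\infty\ge Q}|\hat g(m)|^2=O(1/Q)$, and so
\begin{equation}\label{eq:sobolev}
\sum_m|\hat g(m)|^2|m|^s<\infty\qquad\text{for all }s<1.
\end{equation}
If $\alpha$ is of Roth type, then \eqref{eq:roth} and \eqref{eq:sobolev} show that $\Sigma_\theta(\alpha)<\infty$ as soon as $2(d+1)(1-\theta)<1$. Thus $\theta_\alpha(g)<1$.

Now let $\frac{d-1}{2d}<\theta\le\frac12$, and choose $\delta>0$ so small that $s=(d+\delta)(1-2\theta+\delta)<1$. For $\alpha$ of Roth type, \eqref{eq:roth} gives
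\[
\Sigma_\theta(\alpha)\le C(\alpha)\sum_{m\ne0}|\hat g(m)|^2\,|m|^s\,\|m\cdot\alpha\|^{-(1-\delta)}.
\]
By \eqref{eq:sobolev} the last sum is integrable in $\alpha$, hence finite a.e.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shell}]
Here $C$ denotes constants that depend only on $d$, $R$ and $\alpha$. View $A_w$ as a subset of $\R^d$, and let
\[
k_w(z)=\frac{\operatorname{vol}(A_w\cap(A_w+z))}{\operatorname{vol}(A_w)^2}.
\]
This is a probability density supported in $|z|\le2R+2w$. We must show that
\begin{equation}\label{eq:fejer}
\limsup_{n\to\infty}\ \frac2{n^2}\sum_{q=1}^{n-1}(n-q)\sum_{z\in q\alpha+\Z^d}k_w(z)\le1.
\end{equation}

Put $t=|z|>0$. For a point $y$, let $a=|y|$ and $b=|y-z|$, and let $\rho$ be the distance from $y$ to the line $\R z$. Heron's formula gives
\[
4t^2\rho^2=\big((a+b)^2-t^2\big)\big(t^2-(a-b)^2\big).
\]
Use cylindrical coordinates about this line, and then pass to the variables $(a,b)$. With $\omega$ the measure of the unit sphere in $\R^{d-1}$, we obtain
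\[
k_w(z)=\frac{\omega}{t\operatorname{vol}(A_w)^2}\iint ab\,\rho^{d-3}\,da\,db,
\]
where $a,b$ range over $[R-w,R+w]$ subject to $|a-b|<t<a+b$. So, as $w\to0$, the functions $k_w$ converge locally uniformly on $\{t\ne0,2R\}$ to a function $k_0$ that is continuous there. By Fatou's lemma, $\int k_0\le1$. Moreover,
\begin{equation}\label{eq:kbound}
k_w(z)\le\frac Ct\quad(d\ge3),\qquad k_w(z)\le\frac{C}{t\,(|t-2R|+w)^{1/2}}\quad(d=2).
\end{equation}
The first bound is immediate. For the second, if $t<4w$ use $k_w\le1/\operatorname{vol}(A_w)$. If $t\ge4w$, Heron's formula gives $\rho^2\ge(a+b-t)/C$, and we integrate.

Fix $0<\delta<R/2$ and split the sum in \eqref{eq:fejer} into three parts.

\medskip
\noindent\emph{Terms with $t\ge\delta$ and $|t-2R|\ge\delta$.} By uniform convergence and Weyl's equidistribution theorem, their contribution tends to the integral of $k_0$ over this region, which is at most $1$.

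\medskip
\noindent\emph{Terms with $t<\delta$.} By Khintchine's transference principle \cite[Chapter V]{Ca}, condition \eqref{eq:roth} implies $\inf_{q\ge1}q^{1/d+\epsilon}\|q\alpha\|>0$ for every $\epsilon>0$. As $d\ge2$, we get $\|q\alpha\|\ge q^{-2/3}/C$. The integers $q\ge0$ with $\|q\alpha\|\le s$ are therefore at least $s^{-3/2}/C$ apart, and at most $Cns^{3/2}$ of them lie in $[1,n]$. Using \eqref{eq:kbound} and summing over dyadic $s\le\delta$, we bound the contribution by $C\delta^{1/2}$.

\medskip
\noindent\emph{Terms with $|t-2R|<\delta$.} If $d\ge3$, then $k_w\le C$ here, and equidistribution bounds the contribution by $C\delta+o(1)$.

Let $d=2$. For $s\le R$, let $\mathcal N(s)$ count the pairs $(q,z)$ with $1\le q\le n$, $z\in q\alpha+\Z^2$ and $\big||z|-2R\big|\le s$. Let $\sigma$ be arclength on the circle $|z|=2R$, so that $|\hat\sigma(m)|\le C|m|^{-1/2}$. Take a non-negative $\phi\in C_c^\infty(\R^2)$ equal to $1$ on the disc of radius $2$. The function $s^{-1}\sigma*\phi(\cdot/s)$ is at least $1/C$ on the $s$-neighborhood of the circle, and its Fourier transform is $s\,\hat\sigma(m)\hat\phi(sm)$. Poisson summation gives
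\[
\mathcal N(s)\le Cns+Cs\sum_{m\ne0}|m|^{-1/2}(1+s|m|)^{-3}\,\|m\cdot\alpha\|^{-1}.
\]
By \eqref{eq:roth}, the numbers $m\cdot\alpha$ with $|m|\le Q$ are at least $Q^{-21/10}/C$ apart modulo $1$. Hence
\[
\sum_{0<|m|\le Q}\|m\cdot\alpha\|^{-1}\le CQ^{21/10}\log(2Q)\le CQ^{13/6}.
\]
Summing over dyadic $Q$, we get $\mathcal N(s)\le C(ns+s^{-2/3})$. Since $\mathcal N$ is non-decreasing, it follows that $\mathcal N(s)\le Cn(s+n^{-3/5})$. By \eqref{eq:kbound}, the contribution is at most
\[
\frac Cn\sum_{\substack{s=2^iw\le2\delta\\ i\ge0}}s^{-1/2}\mathcal N(s)\le C\delta^{1/2}+Cw^{-1/2}n^{-3/5}=C\delta^{1/2}+o(1),
\]
because $w=\lambda/n$.

\medskip
The left side of \eqref{eq:fejer} is thus at most $1+C\delta^{1/2}$, and we let $\delta\to0$.
\end{proof}

\end{document}
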